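\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\om}{\omega}
\newcommand{\hl}{h_{\mathrm{loc}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\title{Exactness and rigidity for abelian covers of $\pi$-elements\\
and of sets closed under commuting products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lecomte proved that a group without $n+1$ pairwise noncommuting
elements is a union of $2^{\lfloor(n-1)/2\rfloor}+1$ abelian
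subgroups when $n\ge9$, and he found the extremal groups. For
$n\ge1000$ we prove the same bound, with the same equality case,
for the set of $\pi$-elements of an arbitrary group, where $\pi$ is
any set of primes. We then treat all subsets closed under inverses and
under products of commuting elements. Here the bound can fail by a
factor asymptotic to two, according to a pattern of period eight. We
find the asymptotic maximum in all eight residue classes and, for
$n\ge10^9$, the exact maximum in six of them.
\end{abstract}

\section{Introduction}

Let $X$ be a subset of a group $G$. A \emph{clique} is a set of
pairwise noncommuting elements. Write $\om(X)$ for the largest size of
a clique in $X$, and $a(X)$ for the least number of abelian subgroups
whose union contains $X$. Erd\H{o}s \cite{Erdos} asked for the size of
\[
 h(n)=\sup_{\om(G)\le n}a(G).
\]
It is finite by a theorem of Neumann \cite{Neumann} and at most
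exponential by a theorem of Pyber \cite{Pyber}. Lecomte found the
exponential rate \cite{L1}, and then proved that
$h(n)=2^{\lfloor(n-1)/2\rfloor}+1$ for $n\ge63$, with a classification
of the extremal groups \cite{L2}. He has since determined the largest
index of the centre \cite{L3} and the value of $h(n)$ for every $n$
\cite{L4}. In particular, the formula and the classification hold from
$n=9$ on.

These theorems restrict the cliques of the whole group. We remove the
assumption that the set to be covered is a group. For a set $\pi$ of
primes, let $G_\pi$ be the set of elements of finite order whose order
has all its prime divisors in $\pi$. Guralnick, Mar\'oti, Mart\'inez
Madrid, Moret\'o and Rizo \cite{GMMMR} studied $\om(G_\pi)$ for finite
groups, obtaining a local form of Neumann's theorem and a conditional
local form of Pyber's. Our first result is the sharp local covering
theorem.

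\begin{theorem}[Local exactness and rigidity]\label{thm:local}
Let $n\ge1000$ and $m=\lfloor(n-1)/2\rfloor$. For every group $G$ and
every set of primes $\pi$ with $\om(G_\pi)\le n$,
\[
 a(G_\pi)\le2^m+1.
\]
Equality holds if and only if $G_\pi$ is a subgroup $H$ with
$H'\cong C_2$ and $H/Z(H)\cong\F_2^{2m}$.
\end{theorem}

When $G$ is finite and $\pi$ contains all primes, this is the theorem
of \cite{L2} in the range $n\ge1000$.

Call a nonempty set $X\subseteq G$ \emph{closed} if
$\gen{x,y}\subseteq X$ whenever $x,y\in X$ commute. Besides subgroups
and the sets $G_\pi$, examples are the solutions of $x^e=1$, the
elements inverted by an automorphism, and the unipotent or the
semisimple elements of a linear group. Some hypothesis on $X$ is needed:
every finite graph is the noncommuting graph of a subset of an
extraspecial $2$-group, so $\om(X)=2$ alone does not bound $a(X)$. Put
\[
 h^*(n)=\sup\{a(X):X\text{ a closed subset of a group},\ \om(X)\le n\}.
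\]

\begin{theorem}[Closed sets]\label{thm:closed}
Let $n=8k+j\ge10^9$, where $0\le j\le7$. Then $h^*(n)=2^\mu+\varepsilon$,
with
\[
\begin{array}{c|cccccccc}
 j&0&1&2&3&4&5&6&7\\ \hline
 \mu&4k&4k+1&4k+1&4k+1&4k+1&4k+2&4k+3&4k+4\\
 \varepsilon&2&1&2&3&\varepsilon_4(k)&\varepsilon_5(k)&1&1
\end{array}
\]
where $4\le\varepsilon_4(k)\le19$ and
$4^k<\varepsilon_5(k)\le8\cdot4^k+1$. For $j\in\{1,6,7\}$, a closed
set $X$ is extremal if and only if $H=\gen X$ has $H'\cong C_2$ and
the image of $X$ in the symplectic space $H/Z(H)$ is an elliptic
quadric in dimension $2\mu$.
\end{theorem}

Thus $h^*(n)/h(n)$ tends to $1$ along $n\equiv3,4,5\pmod8$ and to $2$
along the other classes. For $n\ge10^9$ we have
$h^*(n)\le2^{(n+1)/2}+1$. When $n\equiv\pm1\pmod8$, this is attained
by the solutions of $x^2=1$ in an extraspecial group of minus type.
Unlike \cite{L4}, we do not reach small $n$, and two entries of the
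table are estimates.

The proofs in \cite{L2,L4} count elements in cosets to find
centralizers of small index. That method is not available for a set
which may be sparse in the group it generates. We use instead an argument of
Wagon \cite{Wagon} from graph colouring. Section~\ref{sec:models}
describes the closed subsets of symplectic spaces.
Section~\ref{sec:reduction} shows that a nearly extremal set has a large
part with commutators in a central subgroup of prime order.
Section~\ref{sec:separation} proves that the clique numbers of a
maximal such part and of its complement add, and
Section~\ref{sec:end} deduces both theorems. Appendix~\ref{app} contains
the numerical comparisons. Groups need not be finite, and the
classification of finite simple groups is not used.

\section{Closed sets and the scalar models}\label{sec:models}

\paragraph{Conventions.}
We write $[x,y]=x^{-1}y^{-1}xy$, $x^y=y^{-1}xy$ and
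$C_X(S)=X\cap C_G(S)$, and put $a(\varnothing)=\om(\varnothing)=0$.
The number $a(X)$ is the chromatic number of the noncommuting graph on
$X$. A closed set contains the subgroup generated by any of its
commuting subsets, and its intersection with a subgroup is closed.

\subsection{Cliques and covers}

\begin{lemma}[Wagon's cover \cite{Wagon}]\label{lem:wagon}
The vertex set of a graph with clique number $t$ is the union of $t$
independent sets and $\binom t2$ sets, each consisting of the vertices
adjacent to neither end of some edge. In particular, a closed set $X$
with $2\le\om(X)\le n$ contains noncommuting $x,y$ such that
$a(X)\le n^2a(C_X(x,y))$.
\end{lemma}
\begin{proof}
Take a clique $x_1,\dots,x_t$. For each $i$, the vertices adjacent to
all $x_j$ with $j\ne i$ are independent, since there is no larger
clique. Any other vertex is nonadjacent to two of the $x_j$.
\end{proof}

The next two lemmas adapt the clique constructions of
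\cite[Lemmas~3.4 and~3.5]{L2} so that only commuting elements are
multiplied.

\begin{lemma}[Subgroups and cosets]\label{lem:cosets}
Let $X\subseteq G$ be closed with $\om(X)\le n$. Let $H\le G$ and
$r=\om(X\setminus H)$.
\begin{enumerate}
\item If $z\in X\setminus H$, then $\om(C_X(z))\le r$.
\item We have $a(X)\le n!$ and $a(X\setminus H)\le r\cdot r!$.
\item For each $g\in G$, we have $a(X\cap Hg)\le n\,a(X\cap H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take a clique in $C_X(z)$ and multiply its members in $H$
by $z$. This preserves commutators and gives a clique in $X\setminus H$.

Any set is covered by the centralizers of the members of a maximal
clique in it. If $x,y\in X$ do not commute, (i) gives
$\om(C_X(x))\le\om(X\setminus C_G(y))\le n-1$. The first bound in (ii)
follows by induction, and the second then follows from (i).

For (iii), let $z$ belong to a maximal clique of $X\cap Hg$. The map
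$x\mapsto xz^{-1}$ embeds the noncommuting graph of $C_{X\cap Hg}(z)$
in that of $X\cap H$.
\end{proof}

\begin{lemma}[Products of cliques]\label{lem:product}
Let $X$ be closed, let $S,T\subseteq X$ centralize each other, and let
$W\le G$. Suppose that $S$ is a clique with all commutators in $W$,
and that distinct members of $T$ have commutator outside $W$. Then
$\om(X)\ge|S||T|$.
\end{lemma}
\begin{proof}
The products $st$ lie in $X$, and $[st,s't']=[s,s'][t,t']\ne1$ unless
$(s,t)=(s',t')$.
\end{proof}

\subsection{Closed subsets of symplectic spaces}

Call a group $J$ \emph{scalar} if it is abelian or if $J'$ is central
of prime order $p$. In the second case $J/Z(J)$ is a vector space over
$\F_p$, on which the commutator induces a nondegenerate alternating
form $b$. We use $a$, $\om$ and the word ``closed'' for subsets of such
a space, with orthogonality in place of commutation. Passing from a
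subset of $J$ to its image preserves $a$, $\om$ and closedness.

We quote the following facts from \cite[Section~2]{L2} and
\cite[Lemma~3.1]{L3}; the ternary bound rests on a construction of Ceria,
De Beule, Pavese and Smaldore. A symplectic space $V$ of dimension
$2d>0$ over $\F_p$ satisfies
\begin{equation}\label{eq:full}
 a(V)=p^d+1,\quad \om(V)\ge pd+1,\quad
 \om(V)=2d+1\ \ (p=2),\quad \om(V)\ge4d-1\ \ (p=3).
\end{equation}
An optimal cover is a \emph{spread}, a partition of the nonzero vectors
by totally isotropic $d$-spaces. From \eqref{eq:full} we obtain
\begin{equation}\label{eq:half}
 p^d\le2^{\om(V)/2}.
\end{equation}

For $p=2$, a \emph{quadric} is the zero set of a quadratic form with
polar form $b$. The next lemma belongs to the classification of embedded
polar spaces \cite{Shult,BL}. We give a direct proof, valid in any
dimension.

\begin{lemma}[Closed spanning sets]\label{lem:polar}
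Let $Y$ be a closed spanning subset of a symplectic space $V$ over
$\F_p$. If $Y$ contains two independent orthogonal vectors, then
either $Y=V$, or $p=2$ and $Y$ is a quadric.
\end{lemma}
\begin{proof}
Let $E\subseteq Y$ be a totally isotropic plane. Choose $f\in Y$ not
orthogonal to $E$, and let $e'$ span $E\cap f^\perp$. Choose
$f'\in Y$ with $b(e',f')\ne0$, and let $e$ span $E\cap f'^\perp$.
Then $e,e'$ are independent, so $b(e,f)\ne0$. After adding a multiple
of $e'$ to $f$ and rescaling, we have $b(f,f')=0$ and $b(e,f)=1$. Put
$V_0=\gen{e,f}^\perp$ and $Y_0=Y\cap V_0$; thus $e',f'\in Y_0$.

Make $V_0\times\F_p$ a group by $(v,t)(u,s)=(v+u,\,t+s+b(v,u))$, and put
\[
 \Omega=\{(v,t):v+te+f\in Y\}.
\]
For $v\in V_0$ and $t\in\F_p$, closedness gives
\begin{equation}\label{eq:slice}
 v+te\in Y\iff v\in Y_0\iff(v,0)\in\Omega.
\end{equation}
If $u\in Y_0$, then $u+b(v,u)e\in Y$ is orthogonal to $v+te+f$. Hence
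$\Omega$ is stable under right multiplication by $(u,0)$, and it
contains the subgroup generated by $Y_0\times\{0\}$. Conversely, take
$(v,t)\in\Omega$. Multiplying by $(e',0)$ if necessary, we may assume
$b(v,f')\ne0$. Multiplication by a suitable $(\lambda f',0)$ then makes
the second coordinate zero, and the result lies in $Y_0\times\{0\}$ by
\eqref{eq:slice}. So $\Omega$ equals that subgroup. It projects onto
$V_0$ because $Y$ spans $V$.

If $(0,1)\in\Omega$, then $\Omega$ is the whole group and $Y=V$. This
happens for odd $p$, since $(e',0)$ and $(f',0)$ have commutator
$(0,2b(e',f'))$. Otherwise $p=2$ and $\Omega$ is the graph of a function
$q$ with $q(v+u)=q(v)+q(u)+b(v,u)$. Then $Y$ is the quadric
$\{v+\alpha e+\beta f:q(v)=\alpha\beta\}$.
\end{proof}

In dimension $2d$ there are two quadrics up to isometry, the hyperbolic
$Q_d^+$ and the elliptic $Q_d^-$. They have
$(2^d\mp1)(2^{d-1}\pm1)$ nonzero vectors, and their maximal subspaces
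have dimension $d$ and $d-1$, respectively. They are the images of
$\{x:x^2=1\}$ for the two extraspecial groups of order $2^{1+2d}$.
Their clique numbers are classical \cite{Dye92} and account for the
period eight.

\begin{lemma}[The binary quadrics]\label{lem:quadrics}
For $d\ge2$, the clique numbers are
\[
\begin{array}{c|cccc}
 d\bmod4&0&1&2&3\\ \hline
 \om(Q_d^+)&2d+1&2d&2d-1&2d-1\\
 \om(Q_d^-)&2d-1&2d-1&2d+1&2d.
\end{array}
\]
Moreover $a(Q_d^-)=2^d+1$, and $a(Q_d^+)=2^{d-1}+1$ for even $d$.
\end{lemma}
\begin{proof}
A clique of size $2j$ has nonsingular Gram matrix. If it lies in a
quadric, the sum of $l$ of its members has quadratic value
$\binom l2$. This defines a quadratic space $U_j$ of dimension $2j$.
Its Gauss sum is
\[
 \sum_l\binom{2j}l(-1)^{\binom l2}
 =\operatorname{Re}(2i)^j+\operatorname{Im}(2i)^j,
\]
so $U_j$ is hyperbolic for $j\equiv0,1$ and elliptic for
$j\equiv2,3\pmod4$. The sum $\sigma_j$ of the clique is the only vector
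of $U_j$ nonorthogonal to all its members, and has value $j\bmod2$.
Thus a quadric in dimension $2d$ has a clique of size $2d$ exactly when
it has the type of $U_d$, and this clique extends exactly when $d$ is
even. Either type is the orthogonal sum of $U_{d-1}$ and a plane.
Adding a suitable vector of that plane to $\sigma_{d-1}$ gives a zero of
the form, and hence a clique of size $2d-1$.

Counting nonzero vectors gives $a(Q_d^-)\ge2^d+1$ and
$a(Q_d^+)\ge2^{d-1}+1$. The first is attained by \eqref{eq:full}.
For even $d$, the nonzero vectors of $Q_d^+$ can be partitioned by
$2^{d-1}+1$ subspaces of dimension $d$ \cite{Dye77}.
\end{proof}

\begin{lemma}[Hyperbolic quadrics of odd rank]\label{lem:odd}
For odd $d\ge5$,
\[
 2^{(d-3)/2}<a(Q_d^+)-2^{d-1}\le2^{(d+3)/2}+1.
\]
\end{lemma}
\begin{proof}
\emph{The cover.}
Write the space as $U\oplus U^*$, with quadratic form
$(x,\varphi)\mapsto\varphi(x)$. Let $U_0\le U$ have dimension $l\ge1$.
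The zeros with $x\in U_0\setminus\{0\}$ can be covered by $2^l$ sets of
pairwise orthogonal vectors, and by $2^{l-1}$ if $l$ is even. To see
this, restrict $\varphi$ to $U_0$. In $U_0\oplus U_0^*$, use a spread or
the partition just quoted, moved by Witt's theorem so that $U_0^*$ is a
member.

Let $l$ be the largest even integer at most $d/2$, and put
$l'=d-l\le(d+3)/2$. Identify $U$ with $\F_{2^{l'}}\times B$, where
$B\le\F_{2^{l'}}$ has dimension $l$. The standard partition of $U$ consists of
$\F_{2^{l'}}\times0$ and the $2^{l'}$ subspaces
$\{(\lambda x,x):x\in B\}$. With one more set for $U^*$, the cover
has size at most $1+2^{l'}+2^{l'}2^{l-1}$.

\emph{The lower bound.}
Cover $Q_d^+$ by $N=a(Q_d^+)$ of its maximal subspaces, and let $F(x)$
count those containing $x$. Put $\delta=N-2^{d-1}-1\ge0$ and
\[
 g=F-\mathbf1_{Q_d^+}-2^{d-1}\mathbf1_{\{0\}}.
\]
Then $g\ge0$ and $g(0)=\delta$. The transform
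$\widehat g(x)=2^{-d}\sum_yg(y)(-1)^{b(x,y)}$ fixes the indicator of
each totally isotropic $d$-space. It fixes $(-1)^q$ for the hyperbolic
form $q$, and interchanges $1$ and $2^d\mathbf1_{\{0\}}$. Hence
$\widehat g=g$, which gives $\sum g=2^d\delta$ and $g\le\delta$.

The maximal subspaces fall into two classes. Since $d$ is odd, two
members of the same class have a nonzero common vector. Therefore
\[
 \frac{2^{2d-2}-1}4\le\frac{N(N-2)}4\le\sum_{x\ne0}\binom{F(x)}2
 \le\sum_x\frac{g(x)(g(x)+1)}2\le2^{d-1}\delta(\delta+1).
\]
By integrality $\delta(\delta+1)\ge2^{d-3}$, so
$\delta+1>2^{(d-3)/2}$.
\end{proof}

\begin{corollary}[Closed subsets of scalar groups]\label{cor:scalar}
Let $P$ be a closed subset of a scalar group, with $\om(P)<\infty$, and
put $J=\gen P$. Either $a(P)=\om(P)$, or $J/Z(J)$ has finite dimension
$2d\ge4$ and the image of $P$ is the whole space or a binary quadric.
In all cases $a(P)\le2^{\om(P)}$.
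\end{corollary}
\begin{proof}
If the image has no two independent orthogonal vectors, then
$a(P)=\om(P)$. Otherwise apply Lemma~\ref{lem:polar}. The dimension is
finite, since the image has a clique of size $2j-1$ in every
nondegenerate subspace of dimension $2j\ge4$. The last assertion follows
from \eqref{eq:full} and Lemma~\ref{lem:quadrics}.
\end{proof}

\section{Reduction to a scalar subgroup}\label{sec:reduction}

For a closed set $X\subseteq G$ of finite clique number, let $A(X)$ be
the maximum of $a(X\cap J)$ over the scalar subgroups $J\le G$.

\begin{proposition}[A large scalar part]\label{prop:reduction}
Let $X$ be closed, with $\om(X)\le n$ and $a(X)>2^{n/2-1}$. Suppose
that $n\ge10^9$, or that $X=G_\pi$ and $n\ge1000$. Then
$A(X)\ge2^{0.465n}$.
\end{proposition}

For $\pi$-elements we can pass to central quotients and argue by
recursion. Closedness need not survive in a quotient, so the general
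case requires a longer descent.

\subsection{Descent for \texorpdfstring{$\pi$}{pi}-elements}

Recall that a nilpotent group generated by $\pi$-elements is a
$\pi$-group.

\begin{lemma}[Three $\pi$-elements]\label{lem:triple}
Let $x,y\in G_\pi$ centralize a subgroup $W$, with $[x,y]\notin W$.
Then $L=\gen{x,y}$ contains three $\pi$-elements whose pairwise
commutators lie outside $W$.
\end{lemma}
\begin{proof}
Work modulo the central subgroup $L\cap W$ of $L$. If $[x,y]$ becomes
central, then $L$ is nilpotent and we take $x,y,xy$. Otherwise, by
symmetry, its image does not commute with that of $x$, and we take
$x,y$ and $x^y=x[x,y]$.
\end{proof}

Let $\hl(n)$ be the supremum of $a(G_\pi)$ over all $G$ and $\pi$ with
$\om(G_\pi)\le n$. It is finite by Lemma~\ref{lem:cosets}, and
$\hl(1)=\hl(2)=1$ by Lemma~\ref{lem:triple}.

\begin{lemma}[Local descent]\label{lem:local}
If $X=G_\pi$ and $\om(X)\le n$, where $n\ge3$, then
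\[
 a(X)\le\tfrac13n^3A(X)+2^{20}n^82^{n/3}.
\]
\end{lemma}
\begin{proof}
Put $n'=\lfloor n/3\rfloor$. We first prove
\begin{equation}\label{eq:recursion}
 a(X)\le\tfrac13n^3A(X)+\tfrac12n^42^{n/6}\hl(n').
\end{equation}
We may assume $\om(X)>1$. Choose $x,y$ as in Lemma~\ref{lem:wagon}, and
put $C=C_G(x,y)$, so that $a(X)\le n^2a(C_\pi)$. If $[x,y]\notin C$,
Lemmas~\ref{lem:triple} and~\ref{lem:product}, with $W=C$, give
$\om(C_\pi)\le n'$. This implies \eqref{eq:recursion}.

\emph{A central commutator.}
Suppose $[x,y]\in C$. Then $\gen{x,y}$ is a $\pi$-group of class two.
Choose a power $x_0$ of $x$ such that $W=\gen{[x_0,y]}$ has prime order
$p$. Then $p\in\pi$ and $W\le Z(C)$, so $C_\pi$ is the full preimage of
$(C/W)_\pi$. The elements $y$ and $x_0y^i$, $0\le i<p$, form a clique
with commutators in $W$. By Lemma~\ref{lem:product}, the number
$t=\om((C/W)_\pi)$ satisfies $t(p+1)\le n$.

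Apply Lemma~\ref{lem:wagon} to $(C/W)_\pi$. Each of the $t$ commuting
sets lifts into a scalar subgroup, and costs at most $A(X)$ abelian
subgroups. Each other set centralizes a noncommuting pair $uW,vW$ of
$\pi$-elements. Splitting it into commuting subsets, we cover it by at
most $\hl(n')$ abelian $\pi$-subgroups $J/W$ that centralize this pair.

Such a $J$ is scalar, and $J_0=C_J(u,v)$ has index at most $p^2$ in it.
Lemmas~\ref{lem:triple} and~\ref{lem:product}, applied to $u,v$, give
$\om(J_0)\le n/3$. If $J/Z(J)$ has dimension $2d$, the form has rank at
least $2d-4$ on the image of $J_0$. By \eqref{eq:half},
$p^{d-2}\le2^{n/6}$, and so $a(J)\le(p+1)^22^{n/6}$. Hence
\[
 a(C_\pi)\le tA(X)+\binom t2(p+1)^22^{n/6}\hl(n'),
\]
which proves \eqref{eq:recursion}.

\emph{Solving the recursion.}
The $\pi$-elements of a scalar group form a subgroup, so
$A(X)\le2^{n/2}+1$ by \eqref{eq:half}. With $\gamma(n)=2^{-n}\hl(n)$,
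inequality \eqref{eq:recursion} gives
\[
 \gamma(n)\le n^42^{-n/2}\max\{1,\gamma(n')\}\qquad(n\ge3).
\]
The factor $n^42^{-n/2}$ is always below $2^9$, and is below $1$ for
$n\ge44$ (Lemma~\ref{lem:numerics}). Thus $\gamma$ is at most $2^9$,
$2^{18}$ and $2^{27}$ for $n\le8$, $n\le26$ and $n\le80$, respectively.
By induction it never exceeds $2^{27}$. Consequently
\begin{equation}\label{eq:alln}
 \hl(n)\le2^{27}n^42^{n/2}\qquad(n\ge1).
\end{equation}
Insert this bound for $\hl(n')$ in \eqref{eq:recursion}.
\end{proof}

\subsection{Descent for arbitrary closed sets}

In this subsection $n\ge10^9$, $X$ is closed with $\om(X)\le n$, and
$s=\lfloor\sqrt n\rfloor$. Both $(s+1)^2$ and $2^s$ exceed $n$.
A \emph{system} is a family of noncommuting pairs $(x_i,y_i)$ in $X$
such that members of different pairs commute. Put $c_i=[x_i,y_i]$;
these commutators are counted with multiplicity.

\begin{lemma}[No balanced splitting]\label{lem:split}
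No subgroup contains $s$ of the commutators of a system and omits
$s$ others.
\end{lemma}
\begin{proof}
From $s$ pairs, form $z_k=x_1\cdots x_{k-1}y_k$ for $k\le s$ and
$z_{s+1}=x_1\cdots x_s$. These lie in $X$, and $[z_l,z_k]=c_k$ for
$k<l$. Doing this for both families, Lemma~\ref{lem:product} would give
a clique of size $(s+1)^2$.
\end{proof}

\begin{lemma}[Repeated commutators]\label{lem:repeat}
Every system of $5s$ pairs contains $s$ pairs whose commutators all
generate the same subgroup of prime order $p\le n$.
\end{lemma}
\begin{proof}
For a set $I$ of indices and $S\subseteq I$, put
$z_S=\prod_{i\in S}x_i\prod_{i\in I\setminus S}y_i\in X$. Then
\begin{equation}\label{eq:subsets}
 [z_S,z_T]=\prod_{i\in S}c_i\prod_{i\in T}c_i^{-1}.
\end{equation}
Let $I$ consist of the indices for which $c_i$ is not central in
$\gen{x_i,y_i}$. No such $c_i$ lies in the subgroup generated by the
other pairs. So the $z_S$ form a clique, and $|I|<s$. Keep $4s$ indices
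outside $I$. Their commutators generate an abelian group $B$ that
centralizes all the pairs.

\emph{A section of prime order.}
Choose $B_0\le B$ maximal subject to omitting at least $s$ of the
$c_i$. By Lemma~\ref{lem:split}, it omits more than $3s$. The
nontrivial group $B/B_0$ is not free abelian: otherwise, for large $N$,
the larger subgroup $B_0B^N$ would omit the same $c_i$. Hence some
$B_1\le B$ contains $B_0$ with prime index $p$. By maximality, $B_1$
contains more than $3s$ of the $c_i$.

Call $\{i,j\}$ a \emph{couple} if $i\ne j$, $c_i,c_j\in B_1$, and $B_0$
contains some $c_i^\alpha c_j^\beta\ne1$. This element is the
commutator of $x_i^\alpha x_j^\beta$ and $y_iy_j$, both in $X$. If
there were $s$ disjoint couples, these new pairs and $s$ unused pairs
with $c_i\notin B_0$ would contradict Lemma~\ref{lem:split}. Delete a
maximal family of disjoint couples. More than $s$ indices with
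$c_i\in B_1$ remain, and for any two of them $\gen{c_i,c_j}$ embeds in
$B_1/B_0$. These $c_i$ therefore generate one subgroup $\gen c$ of
order $p$.

\emph{The size of the prime.}
Number $s$ of these pairs from $1$ to $s$, and replace each $x_i$ by a
power so that $c_i=c^{2^{i-1}}$. Formula \eqref{eq:subsets} gives a
clique of size $\min\{p,2^s\}$, so $p\le n$.
\end{proof}

\begin{lemma}[General descent]\label{lem:general}
We have $a(X)\le n^{15s}A(X)$.
\end{lemma}
\begin{proof}
Suppose not. Applying Lemma~\ref{lem:wagon} $5s$ times gives a system
of $5s$ pairs whose common centralizer $K_0$ in $X$ has
$a(K_0)>n^{5s}A(X)$. Let $W$ be the subgroup of order $p\le n$ from
Lemma~\ref{lem:repeat}. It is centralized by $K_0$.

Let $K\subseteq K_0$ be closed, with $a(K)>n^5A(X)$. Apply
Lemma~\ref{lem:wagon} to the graph on $K$ in which $u,v$ are adjacent
when $[u,v]\notin W$. An independent set generates a scalar subgroup.
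If $g$ is adjacent to neither $u$ nor $v$, then
$(u^g,v^g)\in uW\times vW$, so such elements occupy at most $p^2$ right
cosets of $C_G(u,v)$. By Lemma~\ref{lem:cosets}(iii), some edge $uv$
satisfies
\[
 a(K)\le nA(X)+\binom n2np^2\,a(C_K(u,v)).
\]
The first term is below $a(K)/2$, so $a(C_K(u,v))\ge a(K)/n^5$.
Starting from $K_0$, we can repeat this step $s$ times. It extends the
system by $s$ pairs with commutators outside $W$, contrary to
Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
For $X=G_\pi$, Lemmas~\ref{lem:local} and~\ref{lem:numerics} give
$A(X)>2^{n/2}/(2n^3)>2^{0.465n}$. For $n\ge10^9$,
Lemmas~\ref{lem:general} and~\ref{lem:numerics} give
$A(X)>2^{0.485n-1}$.
\end{proof}

\section{Separation of the binary part}\label{sec:separation}

We now enlarge the scalar part as far as possible. Every remaining
element will commute with only an exponentially small proportion of it.

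\begin{proposition}[Binary decomposition]\label{prop:binary}
Let $n\ge1000$, and let $X$ be closed with $\om(X)\le n$ and
$A(X)\ge2^{0.465n}$. There is a subgroup $H$ with $|H'|=2$, generated by
$P=X\cap H$, for which the following hold with $R=X\setminus H$.
\begin{enumerate}
\item The space $V=H/Z(H)$ has finite dimension $2d$ with $d>0.46n$.
The image $Y$ of $P$ is $V$ or a quadric.
\item For $y\in R$, the image of $C_P(y)$ in $V$ has at most
$2^{d+0.09n}$ elements.
\item We have $\om(X)=\om(P)+\om(R)$, and $\om(R)\le0.09n$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{The prime is two.}
Choose a scalar subgroup $J=\gen{X\cap J}$ with $a(X\cap J)=A(X)>n$.
If $p=|J'|$ were odd, Corollary~\ref{cor:scalar} and \eqref{eq:full}
would give $A(X)\le5^{n/5}+1$ for $p\ge5$, and
$A(X)\le3^{(n+1)/4}+1$ for $p=3$. Both contradict
Lemma~\ref{lem:numerics}. So $J'=\gen c$ has order two.

By Zorn's lemma, extend $X\cap J$ to a maximal subset $P\subseteq C_X(c)$
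with all commutators in $\gen c$. Put $H=\gen P$. Then $H'=\gen c$, and
$P=X\cap H$ by maximality. Corollary~\ref{cor:scalar} and
$2^d+1\ge a(P)\ge2^{0.465n}$ give (i). For $z\in P$, the orthogonal
complement of its image contains a nondegenerate subspace of dimension
$2d-2$. Hence $\om(C_P(z))\ge2d-3$, and Lemma~\ref{lem:cosets}(i) gives
\begin{equation}\label{eq:complement}
 \om(P\setminus D)\ge2d-3\quad\text{for every proper subgroup }D<H.
\end{equation}

\emph{Centralizers of outside elements.}
Let $y\in R$. Since $c\in Z(H)$, the set
$D=\{z\in H:[z,y]\in\gen c\}$ is a subgroup. If $D=H$, then conjugation
by $y$ fixes every commutator of $H$, and $y$ could be added to $P$.
So $D<H$. If $z\in H$ commutes with $yu$, where $u\in C_P(y)$, then
$y^z=yu(u^z)^{-1}\in y\gen c$, so $z\in D$. Thus any clique in
$yC_P(y)\subseteq X$ can be joined to any clique in $P\setminus D$.
By \eqref{eq:complement},
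\[
 \om(C_P(y))\le n-2d+3\le0.09n.
\]
Corollary~\ref{cor:scalar} covers $C_P(y)$ by at most $2^{0.09n}$
commuting subsets. Each has at most $2^d$ images in $V$, proving (ii).

\emph{Joining maximum cliques.}
Fix maximum cliques $S\subseteq R$ and $T\subseteq Y$. By Witt's
theorem, the isometries preserving $Y$ are transitive on its nonzero
vectors, of which there are at least $2^{2d-2}$. Apply a random such
isometry to $T$. By (ii), the probability that the result meets the
image of $C_P(y)$ for some $y\in S$ is at most
\[
 n^2\,2^{d+0.09n}/2^{2d-2}\le4n^22^{-0.37n}<1.
\]
A copy of $T$ avoiding these images lifts to a clique in $P$ that can
be joined to $S$. Hence $\om(X)=\om(P)+\om(R)$. Finally,
$\om(R)\le n-2d+1\le0.09n$.
\end{proof}

One entry of Theorem~\ref{thm:closed} needs an exact cover of a small
remainder.

\begin{lemma}[Small remainders]\label{lem:remainder}
In Proposition~\ref{prop:binary}, if $\om(R)\le2$, then $a(R)=\om(R)$.
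\end{lemma}
\begin{proof}
Otherwise the noncommuting graph of $R$ has no triangle but has an
induced odd cycle $(v_i)_{i\in\mathbb Z/l}$ with $l\ge5$. If $l\ge9$,
then $v_3,v_2v_5,v_2v_6$ is a clique in $C_X(v_0)$, contrary to
Lemma~\ref{lem:cosets}(i). So $l\in\{5,7\}$.

The element $v_i^{-1}v_{i+3}\in X$ commutes with neither $v_{i+1}$ nor
$v_{i+2}$, so it lies in $H$. As $3\nmid l$, all the $v_i$ lie in one
left coset of $H$. The vertex $v=v_{i+3}$ commutes with $v_i$ and
$v_{i+1}$, whence
\[
 [v_i,v_{i+1}]=[v^{-1}v_i,v^{-1}v_{i+1}]=c,\qquad[v,c]=1,
\]
where $H'=\gen c$. This holds for every $i$. Therefore $v_0^{-1}v_2$
commutes with $v_1$, and $u=v_1v_0^{-1}v_2$ lies in $X\cap v_1H\subseteq R$.
But $u,v_0,v_{-1}$ is a triangle.
\end{proof}

\section{Proof of the main theorems and open questions}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Put $X=G_\pi$ and suppose $a(X)\ge2^m+1>2^{n/2-1}$. Apply
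Propositions~\ref{prop:reduction} and~\ref{prop:binary}. The nilpotent
group $H$ is generated by $\pi$-elements, so $P=H$.

Suppose $y\in R$. If $H^y\not\le H$, then \eqref{eq:complement}, applied
in the conjugate $H^y$, gives a clique of size $2d-3>0.09n$ in
$H^y\setminus H\subseteq R$. This is impossible. The same applies to
$y^{-1}$, so $y$ normalizes $H$. Then $\gen yH$ is a $\pi$-group and
$yH\subseteq R$. If $y_1,\dots,y_t$ is a maximal clique in $yH$, the
cosets $y_iC_H(y_i)$ cover $yH$. Translate by $y^{-1}$ and project to
$V$. Proposition~\ref{prop:binary}(ii) gives
$2^{2d}\le n2^{d+0.09n}$, contrary to $d>0.46n$.

Thus $X=H$. By \eqref{eq:full}, $2d+1\le n$ and $a(X)=2^d+1$, so $d=m$.
Conversely, a subgroup of the stated form has clique number $2m+1$ and
covering number $2^m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:quadrics}, $\mu$ is the largest $d$ with
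$\om(Q_d^-)\le n$. Put $\rho=n-\om(Q_\mu^-)$. For $j=0,\dots,7$ its
values are $1,0,1,2,3,0,0,0$. Also $\mu\ge n/2-1$.

\emph{Constructions.}
Let $E$ be extraspecial of minus type and order $2^{1+2\mu}$. In the
free product of $E$ with $\rho$ groups $\gen{t_i}$ of order two, the set
\[
 \{x\in E:x^2=1\}\cup\{t_1,\dots,t_\rho\}
\]
is closed, since each $t_i$ commutes only with itself and $1$. It has
clique number $n$ and covering number $2^\mu+1+\rho$. For $j=5$ we also
have $\om(Q_{\mu+1}^+)=n$, so $h^*(n)\ge a(Q_{\mu+1}^+)$.

\emph{The dimension of the binary part.}
Let $X$ be closed with $\om(X)\le n$ and $a(X)>2^\mu$. Apply
Propositions~\ref{prop:reduction} and~\ref{prop:binary}, and put
$r=\om(R)\le0.09n$. The set $R$ is covered by $r$ closed sets $C_X(y)$,
each of clique number at most $r$. Lemma~\ref{lem:general}, with the
same $n$, and Corollary~\ref{cor:scalar} give
\[
 a(R)\le n\cdot n^{15\sqrt n}\,2^r<2^{n/8}.
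\]
Hence $a(P)\ge a(X)-a(R)>\frac34\,2^\mu$.

If $Y$ is $V$ or elliptic, then $a(P)=2^d+1$ forces $d\ge\mu$, while
$\om(Q_d^-)\le\om(P)\le n$ forces $d\le\mu$. If $Y$ is hyperbolic,
Lemmas~\ref{lem:quadrics} and~\ref{lem:odd} force $d\ge\mu+1$, while
$\om(Q_{d-1}^-)\le2d-1\le\om(P)\le n$ forces $d\le\mu+1$. In all cases
$\om(P)\ge\om(Q_\mu^-)$, so $r\le\rho$ by
Proposition~\ref{prop:binary}(iii).

\emph{The eight classes.}
Unless $Y$ is hyperbolic with $d$ odd, we have $a(P)=2^\mu+1$. Then
$a(X)\le2^\mu+1+\rho$ for $\rho\le2$, by Lemma~\ref{lem:remainder}, and
$a(X)\le2^\mu+19$ for $\rho=3$, by Lemma~\ref{lem:cosets}(ii).
In the excepted case $\mu$ is even and $n\ge2\mu+1$, which happens
only for $j=5$. There $R=\varnothing$. Thus
\begin{equation}\label{eq:five}
 h^*(8k+5)=a(Q_{4k+3}^+),
\end{equation}
and Lemma~\ref{lem:odd} completes the table.

Finally, let $j\in\{1,6,7\}$. Then $\rho=0$, so an extremal set has
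$R=\varnothing$. Since $n\le2\mu$, the full space of dimension $2\mu$
and the quadric $Q_{\mu+1}^+$ are both excluded. This leaves $Q_\mu^-$,
which attains the bound.
\end{proof}

\subsection*{Open questions}

\paragraph{Question 1 (Small parameters).}
Theorem~\ref{thm:local} says that $\hl(n)=h(n)$ for $n\ge1000$. Does
this hold for all $n$, with the values found in \cite{L4}? Below the
threshold we have only the estimates \eqref{eq:alln} and
$\hl(n)\le n!$.

\paragraph{Question 2 (The two remaining entries).}
Determine $\varepsilon_4(k)$ and $\varepsilon_5(k)$. By
\eqref{eq:five}, the second is a problem in finite geometry: find the
least number of maximal subspaces covering the binary hyperbolic
quadric $Q_{4k+3}^+$.

\appendix
\section{Numerical estimates}\label{app}

\begin{lemma}[Threshold comparisons]\label{lem:numerics}
We have $n^42^{-n/2}<2^9$ for $n\ge1$, and $n^42^{-n/2}<1$ for
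$n\ge44$. For $n\ge1000$,
\begin{gather*}
 2^{20}n^82^{n/3}<2^{n/2-2},\qquad
 2n^3<2^{0.035n},\qquad 4n^2<2^{0.37n},\\
 \max\{5^{n/5},3^{(n+1)/4}\}+1<2^{0.465n}.
\end{gather*}
For $n\ge10^9$, we have $n^{15\sqrt n}<2^{0.015n}$ and
$n2^{0.105n}<2^{n/8}$.
\end{lemma}
\begin{proof}
The function $n^42^{-n/2}$ increases up to $8/\ln2<12$ and then
decreases. Its largest value at an integer is $324$, and
$44^4<2^{22}$. Since $(\log_2n)/n$ decreases, the next three
inequalities need only be checked at $n=1000$. There $\log_2n<10$, and
they follow from $102<1000/6$, $31<35$ and $22<370$. The fourth uses
$\log_25<2.322$ and $\log_23<1.6$: the maximum is below
$2^{0.4644n}$, and $2^{0.0006n}>3/2$. For $n\ge10^9$, we have
$15(\log_2n)/\sqrt n<450/31000<0.015$ and $\log_2n<0.02n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} F.~Buekenhout and C.~Lef\`evre, Semi-quadratic sets in
projective spaces, \emph{J. Geom.} 7 (1976), 17--42.
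\bibitem{Dye77} R.~H. Dye, Partitions and their stabilizers for line
complexes and quadrics, \emph{Ann. Mat. Pura Appl.} 114 (1977), 173--194.
\bibitem{Dye92} R.~H. Dye, Maximal sets of non-polar points of quadrics
and symplectic polarities over $GF(2)$, \emph{Geom. Dedicata} 44 (1992),
281--293.
\bibitem{Erdos} P.~Erd\H{o}s, Some unsolved problems, in
\emph{Combinatorics, Geometry and Probability}, Cambridge University
Press, 1997, 1--10.
\bibitem{GMMMR} R.~M. Guralnick, A.~Mar\'oti, J.~Mart\'inez Madrid,
A.~Moret\'o and N.~Rizo, Fixed point ratios, Sylow numbers and coverings
of $p$-elements in finite groups, arXiv:2407.20355.
\bibitem{L1} G.~Lecomte, Sharp asymptotics for abelian covers of groups
with bounded noncommutativity, arXiv:2608.20507.
\bibitem{L2} G.~Lecomte, Eventual exactness and rigidity for abelian
covers of groups, arXiv:2610.22388.
\bibitem{L3} G.~Lecomte, The exact central-index profile of groups with
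bounded noncommutativity, arXiv:2611.00943.
\bibitem{L4} G.~Lecomte, Abelian covers and the index of the centre in a
group, arXiv:2611.15068.
\bibitem{Neumann} B.~H. Neumann, A problem of Paul Erd\H{o}s on groups,
\emph{J. Austral. Math. Soc. Ser.~A} 21 (1976), 467--472.
\bibitem{Pyber} L.~Pyber, The number of pairwise non-commuting elements
and the index of the centre in a finite group,
\emph{J. London Math. Soc.} (2) 35 (1987), 287--295.
\bibitem{Shult} E.~E. Shult, Characterizations of certain classes of
graphs, \emph{J. Combin. Theory Ser.~B} 13 (1972), 142--167.
\bibitem{Wagon} S.~Wagon, A bound on the chromatic number of graphs
without certain induced subgraphs, \emph{J. Combin. Theory Ser.~B} 29
(1980), 345--346.
\end{thebibliography}
\end{document}
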